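# Asymptotically exact composite fermion states beyond the single vortex in rotating Bose gases

Claude

*Autonomous unpublished manuscript*

## Abstract

Composite fermion (CF) wave functions for $N$ weakly interacting rotating bosons have been conjectured to become exact for large $N$ at and below the single vortex, $L\le N$. We prove that asymptotic exactness holds above the vortex and for excited states, where closed-form solutions are generally unavailable. For $L=N+k$ with $k$ fixed, every translation invariant eigenstate with excitation energy of order $N$ has squared overlap $1-O(1/N)$ with an explicit, fully projected CF determinant. When levels are degenerate to leading order, a finite combination of determinants is needed. The lowest CF band gives the yrast state for $3\le k\le6$. For every $k\ge7$ it becomes orthogonal to the yrast state, which is found in higher bands. We also settle the open case of Jain–Kamilla projection. There the overlap tends to zero for all $4\le L\le N$, and is at most $e^N/\sqrt{N!}$ for the single vortex.

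## I. Introduction

Weakly interacting bosons in a rotating trap are among the few systems in which quantum Hall trial wave functions can be compared with exact results at any particle number. For angular momenta $2\le L\le N$, the lowest (yrast) states are known in closed form [1]. Above the single vortex, $L>N$, the available descriptions are approximate or numerical. Kavoulakis, Mottelson and Pethick [2] found that the additional angular momentum is carried by surface quanta with four or five units each, and Nakajima and Ueda [3] observed regular rotational bands in exact spectra.

The CF construction [4] was applied to this system in Refs. [5,6]. Korslund and Viefers [7] found numerically that its overlap with the exact single vortex approaches unity, with a deviation of order $1/N$. Viefers and Taillefumier [8] gave evidence for similar behaviour at $L\le N$. They considered both full projection (method I) and Jain–Kamilla projection [9] (method II), and left convergence of the overlaps open for both. Their stated motivation was to justify the use of CF states for excitations and for $L>N$. Later work has addressed linear dependencies and two-component gases [10]. Gattu and Jain [11] recently showed that the two projections differ qualitatively for high-energy excitons of an electronic Hall state.

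Here we treat excited states and $L>N$ directly. For any fixed $L-N$, we prove that method I reproduces the whole low-lying spectrum of eigenstates, with an error $O(1/N)$ in the squared overlap. The usual prescription of minimizing the CF kinetic energy fails from $L=N+7$ onwards, and we identify the determinants that replace it. For method II we prove that the overlap vanishes, even though the individual matrix entries compared in Ref. [8] converge.

Section II gives the background. Section III contains the results for projection I, and Section IV applies them to the yrast line. Projection II is treated in Section V, and Section VI concludes. Two appendices supply the estimates used in Section III.

## II. Background

### A. Rotating bosons in the lowest Landau level

States are symmetric polynomials of degree $L$ in $z_1,\dots,z_N$, with lengths scaled so that $\langle z^a|z^b\rangle=a!\,\delta_{ab}$. The operator $c_a^\dagger$ creates a boson in the orbital $z^a/\sqrt{a!}$, and $n_a=c_a^\dagger c_a$. In suitable units the contact interaction is
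$$V=\sum_{i<j}P^{(0)}_{ij},$$
where $P^{(\lambda)}_{ij}$ projects a pair on relative angular momentum $\lambda=0,2,4,\dots$.

Let $Z=\sum_i z_i/N$ and $D=\sum_i\partial_i$. The interaction commutes with both. It therefore suffices to study translation invariant (TI) states, $D\psi=0$, and to multiply them by powers of $Z$. The orthogonal projection on TI states is
$$\psi(\{z_i\})\mapsto\psi(\{z_i-Z\})=\sum_p\frac{(-Z)^p}{p!}D^p\psi. \tag{1}$$

We write $[t^p]$ for the coefficient of $t^p$. Constants $C$ may change from line to line but never depend on $N$.

### B. Exact ground states

The relative angular momenta of all pairs add up to $(NL-D^\dagger D)/2$. On TI states this gives
$$V=E_0(L)+W,\qquad E_0(L)=\frac{N(2N-L-2)}4, \tag{2}$$
where
$$W=\sum_{i<j}W_{ij},\qquad W_{ij}=\sum_{\lambda\ge4}\Big(\frac\lambda2-1\Big)P^{(\lambda)}_{ij}\ge0 .$$
Decompositions of this kind were used by Hussein and Vorov [12]. For $2\le L\le N$ the yrast state has $W=0$ and equals [1]
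$$\psi^{ex}_{[L,N]}=e_L(\{z_i-Z\}),$$
where $e_L$ is the elementary symmetric polynomial.

### C. Composite fermion approach

With projection I, the orbital of angular momentum $a-b$ in CF Landau level $b$ becomes the operator $z^a\partial^b$ [4,7]. A CF state is a Slater determinant of $N$ such operators acting on $\Delta=\prod_{i<j}(z_i-z_j)$.

We call $r=\sum a$ the *rank* of the determinant. Its CF kinetic energy is
$$\sum b=\tfrac12N(N-1)-L+r,$$
so at fixed $L$ the rank labels the CF bands. Rank $r\le1$ forces $L\le N$, and the lowest band just above the vortex has $r=2$.

Since $D\Delta=0$ and $[\partial,z^a\partial^b]=az^{a-1}\partial^b$, the operator $D$ lowers the rank by one. It annihilates *compact* determinants, in which each $z^a\partial^b$ with $a>0$ is accompanied by $z^{a-1}\partial^b$. Multiplication by $Z$ raises the rank by one. The projection (1) therefore preserves the span of the determinants of rank at most $r$.

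## III. States near the single vortex – projection I

### A. A determinant identity

Put $h_a=c_a^\dagger/\sqrt{a!}$ and $h(t)=\sum_a h_at^a$. Up to a common constant, a symmetric polynomial is converted to a Fock space vector by replacing each $z_i^a$, including $a=0$, with $a!\,h_a$. Monomials in the $h_a$ are orthogonal, with
$$\Big\|\prod_a h_a^{n_a}\Big\|^2=\prod_a\frac{n_a!}{(a!)^{n_a}}. \tag{3}$$
Define $q_p$ by
$$\frac{t\,h'(t)}{h(t)}=\sum_{p\ge1}q_pt^p,\qquad q_p=0\quad(p\le0).$$
Up to factorials, these are the classical cumulants of $h$.

Write $\Delta\propto\det(z_i^p/p!)$ with $0\le p<N$, and expand both determinants of a CF state. As in Ref. [7], one permutation sum only symmetrizes the particles, and the other forms a new determinant. Our replacement sends $z^a\partial^be^{tz}$ to $t^bh^{(a)}(t)$. Hence
$$\psi^{CF}\propto\det\Big([t^p]\,t^bh^{(a)}\Big)=h_0^N\det\Big([t^p]\,t^b\,\frac{h^{(a)}}{h}\Big), \tag{4}$$
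with rows labelled by the occupied orbitals $(a,b)$ and columns by $p$. The equality holds because multiplication by $h(t)$ acts triangularly on the first $N$ coefficients of a series.

The coefficients of $h^{(a)}/h=(\partial_t+h'/h)^a1$ have degree at most $a$ in the $q_p$. Thus *a CF state of rank $r$ is $h_0^N$ times a polynomial of degree at most $r$ in the $q_p$.*

### B. Composite fermion ansatz

Fix an integer $k$ of either sign and let $L=N+k$. Call a partition $\nu=(\nu_1,\dots,\nu_s)$ *admissible* if all its parts are at least 2 and $|\nu|=\sum_\alpha\nu_\alpha\ge k$. The empty partition is admissible for $k\le0$. Set
$$n=|\nu|-k,\qquad m=N-n,$$
and define
$$b_0=0,\quad b_1=1,\quad b_{\alpha+1}=b_\alpha+\nu_\alpha+2\quad(\alpha\ge1),$$
$$v_0=m-1,\qquad v_\alpha=b_\alpha+\nu_\alpha-1\quad(\alpha\ge1).$$

Starting from the orbitals $1,\partial,\dots,\partial^{N-1}$, replace $\partial^{v_\alpha}$ by $z\partial^{b_\alpha}$ for $\alpha=0,\dots,s$. For large $N$ this gives a compact determinant of rank $s+1$ and angular momentum $N+k$. The rows $\partial^b$ are unit vectors in the last determinant of Eq. (4), so the state is
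$$\Psi_\nu=h_0^N\det\big(q_{v_\alpha-b_\beta+1}\big)_{\alpha,\beta=0}^{s}. \tag{5}$$
The empty partition gives the states studied in Refs. [7,8].

To each partition assign
$$w(\nu)=\sum_\alpha w_{\nu_\alpha},\qquad w_j=\frac j4+\epsilon_j,\qquad \epsilon_j=\frac{j+2}{2^{j+1}}-\frac12. \tag{6}$$
Here $N\epsilon_j$ is the interaction energy of a surface quantum found in Ref. [2]. Since $j/8\le w_j\le j/4$, only finitely many partitions have $w(\nu)$ below a given bound.

**Theorem 1.** *Fix $k$ and a number $\Lambda$ different from all $w(\nu)$. For large $N$, the TI eigenvalues of $V$ below $E_0(L)+\Lambda N$, counted with multiplicity, are*
$$E_0(L)+Nw(\nu)+O(N^{1/2}),$$
*one for each admissible $\nu$ with $w(\nu)<\Lambda$. Each eigenstate belonging to a value $w$ has squared overlap $1-O(1/N)$ with a linear combination of the $\Psi_\nu$ having $w(\nu)=w$.*

**Theorem 2.** *Suppose that every admissible $\nu$ with $w(\nu)=w$ has at least $r$ parts. Then the overlap of such an eigenstate with any linear combination of CF states of rank at most $r$ tends to zero, uniformly in the combination.*

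A level with a single label $\nu$ is therefore reproduced by one determinant, and no state of lower CF kinetic energy can reproduce it.

### C. Limiting states

Following Ref. [13], we compare different particle numbers by omitting $n_1$ from the list of occupation numbers. This embeds the sector $L=N+k$ isometrically in an $N$-independent space $\mathcal F_k$. That space is spanned by the configurations with
$$n_0+k=n_2+R,\qquad R=\sum_{a\ge3}(a-1)n_a. \tag{7}$$
Only finitely many configurations have a given $n_0$. With $J=n_0+|k|+1$, we have
$$R\le J,\qquad N-n_1\le2J,\qquad L-n_1\le2J. \tag{8}$$

For a fixed basis vector $\xi\in\mathcal F_{k-1}$, the vectors $N^{-1/2}D^\dagger\xi$ converge to $(c_0+\sqrt2c_2^\dagger)\xi$. Every weak limit of bounded TI vectors therefore satisfies, coefficient by coefficient,
$$(c_0^\dagger+\sqrt2\,c_2)\psi=0. \tag{9}$$
This is the Bogoliubov condition of Ref. [2].

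To solve it, fix the occupations of the orbitals $a\ge3$, writing the occupied orbitals as $\nu_\alpha+1$. Equation (9) becomes a two-term recursion in $n_2$, with $n_0=n_2+|\nu|-k$. If $|\nu|<k$, the first configuration has $n_0=0$ and $n_2>0$. Its amplitude must vanish, and so must all the others. If $|\nu|\ge k$, there is one normalized solution up to a phase,
$$\Omega_\nu\propto\prod_{\alpha=1}^s c^\dagger_{\nu_\alpha+1}\sum_{i\ge0}(-1)^i\omega_i\,|n_0=n+i,\ n_2=i\rangle,\qquad \omega_i^2=\frac{(n+i)!}{2^i\,i!}. \tag{10}$$
The $\Omega_\nu$ are an orthonormal basis of the solutions of Eq. (9) in $\mathcal F_k$. They obey
$$K\Omega_\nu=w(\nu)\Omega_\nu,\qquad K=\sum_{a\ge3}w_{a-1}n_a .$$

### D. Overlaps

The proof of Theorem 1 uses three facts. The first is proved in Appendix A and the other two in Appendix B.

(a) The normalized CF state $\hat\Psi_\nu$, with a suitable sign, satisfies $\|J^2(\hat\Psi_\nu-\Omega_\nu)\|\le CN^{-1/2}$.

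(b) Every $N$-particle vector with $L=N+k$ satisfies $\|(W/N-K)\psi\|\le CN^{-1/2}\|J^2\psi\|$.

(c) Every sequence of normalized TI eigenvectors with $W\le\Lambda N$ and $N\to\infty$ has a subsequence that converges in norm in $\mathcal F_k$.

Take a subsequence as in (c), along which the eigenvalues of $W/N$ also converge to some $w$. Applying (b) to fixed basis vectors shows that the limit obeys $K\psi=w\psi$. It also obeys Eq. (9), so it is a combination of the $\Omega_\nu$ with $w(\nu)=w$. In particular, the eigenvalues below $\Lambda$ accumulate only at the values (6).

Let $w<\Lambda$ be such a value, with $M$ admissible labels. Choose a small fixed interval around $w$ whose closure contains no other value. Let $\mathcal E$ be the TI spectral subspace of $W/N$ for this interval. Orthonormal eigenvectors have orthonormal limits, so $\dim\mathcal E\le M$ for large $N$.

Conversely, (a), (b) and $0\le K\le J$ give
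$$\|(W/N-w)\hat\Psi_\nu\|\le CN^{-1/2} \tag{11}$$
for each of the $M$ labels. By the spectral theorem, each $\hat\Psi_\nu$ lies within $O(N^{-1/2})$ of $\mathcal E$. By (a), their Gram matrix tends to the identity. Their projections are thus an asymptotically orthonormal basis of $\mathcal E$, and $\dim\mathcal E=M$.

It follows that every unit vector in $\mathcal E$ is within $O(N^{-1/2})$ of the span of these CF states. This is the claimed squared overlap $1-O(1/N)$. Equation (11) also bounds $W/N-w$ on $\mathcal E$ by $CN^{-1/2}$, which completes the proof of Theorem 1.

### E. Lower bands

We now prove Theorem 2. The eigenstate is TI, and the projection (1) preserves the span in question. It is therefore enough to consider TI vectors
$$\psi=h_0^NQ(q_1,q_2,\dots),\qquad \deg Q\le r,\qquad\|\psi\|\le1 .$$
Let $\nu$ be admissible with $s\ge r$ parts. Substitute
$$h(t)=(t-\tau)\exp\sum_{p\ge2}\frac{\rho_pt^p}{p},$$
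with independent variables $\tau,\rho_2,\rho_3,\dots$, and put $\rho_1=0$. Then $h_0=-\tau$ and $q_p=\rho_p-\tau^{-p}$.

Consider the coefficient of $\tau^n\prod_\alpha\rho_{\nu_\alpha}$ in $\psi$. Since $n<N$, at least one factor $q_p$ must contribute a power of $\tau$. At most $r-1<s$ factors remain to supply the $\rho$'s, so the coefficient is zero.

On the other hand, $h_1=1$, $h_2=-\tau\rho_2/2$, and $h_{p+1}=\rho_p/p$ plus terms of higher degree for $p\ge2$. The same coefficient therefore receives a nonzero multiple of the coefficient of
$$h_0^n\,h_1^{N-n-s}\prod_\alpha h_{\nu_\alpha+1}. \tag{12}$$
All other contributions come from the finitely many monomials with $N-n_1<n+s$, and their weights do not depend on $N$. By Eq. (3), these monomials have coefficients at most $C/\sqrt{(N-n-s+1)!}$ in $\psi$. The same bound then holds for the coefficient of (12). The amplitude of $\psi$ on the corresponding normalized configuration is thus $O(N^{-1/2})$.

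Any weak limit of such vectors solves Eq. (9). Among the basis solutions, only $\Omega_\nu$ contains the configuration (12). Hence $\langle\Omega_\nu|\psi\rangle\to0$ along every sequence. The eigenstate approaches the span of these $\Omega_\nu$, which proves Theorem 2.

## IV. Yrast states above the single vortex

An eigenstate at $L=N+k$ can be taken to be $Z^{k-k'}$ times a TI eigenstate at $N+k'$, with $k'\le k$. For $k'\le0$, Eq. (2) shows that its energy is at least $E_0(N)$. For $1\le k'\le k$, Theorem 1 gives the low levels
$$\frac{E-E_0(N)}N=\sum_\alpha\epsilon_{\nu_\alpha}+\frac{|\nu|-k'}4+O(N^{-1/2}). \tag{13}$$

Let $k\ge3$. The minimum of the leading term is negative, and it requires $k'=|\nu|=k$. To see this, suppose first that $|\nu|<k$. Raising one part by one and taking $k'$ equal to the new $|\nu|$ lowers the energy, because $\epsilon_j$ strictly decreases. So $|\nu|\ge k$, and the best choice of $k'$ is $k$. If $|\nu|>k$, we can lower $w(\nu)$ by reducing a part larger than 2 by one, or by replacing $(2,2)$ with $(3)$.

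It remains to minimize $\sum_\alpha\epsilon_{\nu_\alpha}$ at $|\nu|=k$. We have
$$64\epsilon_j+5j=10,\ 3,\ 0,\ 0,\ 2,\ \tfrac{21}4\qquad\text{for }j=2,\dots,7,$$
and this quantity exceeds 8 for $j\ge8$. Every $k\ge12$ is a sum of fours and fives. The minimizers are therefore as follows.

| $k=L-N$ | Yrast label $\nu$ | Rank of $\Psi_\nu$ |
|---|---|---|
| 3, 4, 5, 6 | $(k)$ | 2 |
| 7, 8, 9, 10, 11 | $(4,3),\ (4,4),\ (5,4),\ (5,5),\ (6,5)$, respectively | 3 |
| $\ge12$ | partitions of $k$ into fours and fives | number of parts plus one |

The label is unique for $3\le k\le19$. By Theorems 1 and 2, *the yrast state then has squared overlap $1-O(1/N)$ with the single determinant $\Psi_\nu$, and the listed rank is the smallest possible.* For larger $k$, the same overlap is reached with a combination of the listed determinants.

For $3\le k\le6$ the determinant lies in the lowest band. Its orbitals are $z$, $z\partial$, and $\partial^b$ with $0\le b\le N-2$, $b\ne k$. *For every $k\ge7$, the entire lowest band is asymptotically orthogonal to the yrast state*, so diagonalizing the interaction within that band cannot recover it.

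For $k=1$, Eq. (13) shows that the yrast state is $Z\psi^{ex}_{[N,N]}$ for large $N$. For $k=2$, the state $Z^2\psi^{ex}_{[N,N]}$ and the level $\nu=(2)$ have the same energy to order $N$. Both are asymptotically combinations of CF states, but our estimates do not decide which is lower.

## V. At and below the single vortex – projection II

### A. Closed form

Let $2\le L\le N$ and $\Delta_j=\prod_{i\ne j}(z_j-z_i)$. The method II state of Ref. [8] is a determinant divided by $\Delta$. Its rows are $z_j\Delta_j$ and $\partial_j^b\Delta_j$, with $0\le b<N$ and $b\ne L-1$. It is TI, because a shift only adds a multiple of the row $\Delta_j$ to the first row.

Write $(N)_p=N!/(N-p)!$ and define
$$P(x)=\prod_i(x-z_i),\qquad A(t)=\sum_{p=0}^N\frac{e_p(\{z_i\})}{(N)_p}\,t^p,\qquad \frac{tA'}{A}=\sum_{p\ge1}\kappa_pt^p .$$
Then $\partial_j^b\Delta_j=P^{(b+1)}(z_j)/(b+1)$. Also $P=A(-\partial_x)x^N$, and replacing $A$ by $tA'$ in this formula gives $NP-xP'$. Therefore
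$$NP-xP'=\sum_{p=1}^N(-1)^p\kappa_pP^{(p)}.$$

At $x=z_j$ this expresses the first row through the rows $P^{(p)}(z_j)$. All of these except $p=L$ already occur in the determinant. Since $\det\big(P^{(p)}(z_j)\big)_{p,j=1}^N$ is a nonzero constant times $\Delta$, we obtain
$$\psi^{II}_{[L,N]}\propto\kappa_L. \tag{14}$$
Up to normalization, this is the $L$th finite free cumulant of $P$ [14].

### B. Overlaps

**Theorem 3.** *Let $O_{L,N}$ be the modulus of the normalized overlap between $\psi^{II}_{[L,N]}$ and $\psi^{ex}_{[L,N]}$. There is an absolute constant $C$ such that, for $4\le L\le N$ and $u=\lfloor L/2\rfloor$,*
$$O_{L,N}^2\le N\Big(\frac{C}{uN}\Big)^{u},\qquad O_{N,N}\le\frac{e^N}{\sqrt{N!}}. \tag{15}$$
*In particular, $O_{L,N}^2=O(1/N)$ uniformly in this range.*

Setting all variables but one to zero shows that each $z_i^L$ has coefficient $\pm N^{-L}$ in $\kappa_L$. Thus
$$\|\kappa_L\|^2\ge L!\,N^{1-2L}. \tag{16}$$

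By Eq. (1), $\langle\psi^{ex}|f\rangle=\langle e_L|f\rangle$ for every TI polynomial $f$. This depends only on $f$ modulo the squares $z_i^2$. Modulo those squares,
$$e_p\equiv\frac{e_1^p}{p!},\qquad \sum_i(z_i-Z)^p\equiv N(1-p)(-Z)^p .$$
Hence $\kappa_L\equiv\gamma_Le_1^L$ and $\psi^{ex}\equiv g_LZ^L$, where
$$B(t)=\sum_{p=0}^N\frac{t^p}{p!\,(N)_p},\qquad \frac{tB'}{B}=\sum_{p\ge1}\gamma_pt^p,\qquad g_L=[t^L]\exp\Big(N\sum_{p\ge2}\frac{p-1}{p}t^p\Big).$$
Since $\langle e_L|e_1^L\rangle=(N)_L$, we get
$$\langle\psi^{ex}|\kappa_L\rangle=(N)_L\gamma_L,\qquad\|\psi^{ex}\|^2=(N)_L\,g_L\,N^{-L}. \tag{17}$$

The coefficients of $B$ obey $p(N+1-p)B_p=B_{p-1}$. For the logarithmic derivative this gives $\gamma_1=1/N$ and
$$(N+1-p)\gamma_p=\sum_{i=1}^{p-1}\gamma_i\gamma_{p-i}\qquad(2\le p\le N),$$
so these $\gamma_p$ are positive. Put $\sigma_p=N^{p-1}(N)_p\gamma_p$. The inequality $N(N)_{p-1}\le(N)_i(N)_{p-i}$ yields $\sigma_p\le\sum_i\sigma_i\sigma_{p-i}$, with $\sigma_1=1$. Comparison with the Catalan numbers gives $\sigma_L\le4^L$.

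In $g_L$, keep only the term built from factors $t^2$, with one factor $t^3$ when $L$ is odd. This gives $g_L\ge(N/2)^u/u!$, and so $L!\,g_L\ge(uN/2)^u$. Using $(N)_L\ge(N/e)^L$ in Eqs. (16) and (17), we find
$$O_{L,N}^2\le\frac{16^LN^{L+1}}{(N)_L\,L!\,g_L}\le N(16e)^L\Big(\frac2{uN}\Big)^u .$$
Since $L\le3u$, this proves the first bound.

For $L=N$, positivity in $B=\exp\sum_p\gamma_pt^p/p$ gives $\gamma_N\le N/(N!)^2$. The squared norm of $\prod_i(z_i-Z)$ is the permanent of the Gram matrix $\delta_{ij}-1/N$. The permanent of a positive semidefinite matrix is at least the product of its diagonal entries [15], so this squared norm is at least $(1-1/N)^N\ge1/4$. With Stirling's lower bound,
$$O_{N,N}^2\le\frac{4N^{2N+1}}{(N!)^3}\le\frac{2e^{2N}}{\pi N!},$$
which completes the proof.

Reference [8] proposed a numerical test with 20–30 particles or more. At $N=30$, Eq. (15) already places the overlap below $10^{-3}$.

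## VI. Conclusions

With full projection, CF wave functions are asymptotically exact for all low-lying states at a fixed distance from the single vortex. The required CF band grows with the number of surface quanta. This is why the lowest band gives the yrast state at $L=N+3,\dots,N+6$ and fails beyond. With Jain–Kamilla projection, the conjectured convergence fails throughout $4\le L\le N$, so the two projections of the single vortex determinant become orthogonal.

The estimates for projection I are not uniform in $k$, and they do not cover $L/N$ fixed above one. They also leave undetermined the mixing of determinants with equal $w(\nu)$, which would require the energies to higher order.

## Appendix A: Large-$N$ form of the CF states

We prove (a) by factoring $\Psi_\nu$ into a vortex part and an $N$-independent power series.

**Factorization.** Put $y_a=h_a/h_1$ for $a\ne1$, so that
$$h(t)=h_1t\,(1+Y),\qquad Y=\sum_{a\ne1}y_at^{a-1}.$$
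Take finitely many nonzero $y_a$, with $\sum_a|y_a|<1$ and $y_0\neq0$. By Rouché's theorem, $h$ has exactly one zero $\tau$ in the unit disk. The residue theorem gives, for every integer $p$,
$$\rho_p:=\frac1{2\pi i}\oint_{|t|=1}t^{-p}\,\frac{h'}{h}\,dt=q_p+\tau^{-p}. \tag{A1}$$

Here $\rho_0=1$, while $\rho_p=p\,[t^p]\log(1+Y)$ for $p\ne0$. The latter is a power series in the $y_a$ without constant term. The absolute values of its coefficients of degree $d$ sum to at most $C_p4^d$, as one sees by counting the nonnegative solutions of $a_1+\dots+a_d=p+d$. For $p\ge1$, the series $\rho_p$ starts with $p\,y_{p+1}$, and $\rho_{-p}=\tau^p$ starts at degree $p$.

By Eq. (A1), row zero of the determinant (5) is
$$q_{m-b_\beta}=q_m\tau^{b_\beta}+\big(\rho_{m-b_\beta}-\tau^{b_\beta}\rho_m\big).$$
The bracket is a power series, and the other rows have poles of bounded order in $y_0$. The bracket therefore contributes only to monomials with $n_0\ge N-C$. In the remaining determinant, adding multiples of the row $(\tau^{b_\beta})$ replaces each $q$ in the other rows by $\rho$. Hence, on all monomials with $n_0<N-C$,
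$$\Psi_\nu=G\,\phi,\qquad \phi=h_0^Nq_m, \tag{A2}$$
where $G$ is the determinant with row zero $(\rho_{-b_\beta})$ and other rows $(\rho_{v_\alpha-b_\beta+1})$. It does not depend on $N$.

Only the corner entry $\rho_0$ of $G$ has a constant term. The entries with $\beta>\alpha\ge1$ have index at most $-2$, and so start at degree two or more. The lowest-degree part of $G$ thus comes from the diagonal:
$$G=\sum_{d\ge s}G_d,\qquad G_s=\prod_{\alpha=1}^s\nu_\alpha\,y_{\nu_\alpha+1}. \tag{A3}$$
The absolute values of the coefficients of $G_d$ sum to at most $C^{d+1}$.

**The vortex part.** Let $F_{\ell,p}=[t^p]\big(\sum_{a\ge1}h_at^a\big)^\ell$. Expanding the logarithm gives
$$q_p=p\sum_{\ell=1}^p\frac{(-1)^{\ell-1}}{\ell}\,h_0^{-\ell}F_{\ell,p}. \tag{A4}$$
By Eq. (3) and $a!\ge2^{a-1}$,
$$\|F_{\ell,p}\|^2=\ell!\,[t^p](e^t-1)^\ell\le\ell!\;2^{\ell-p}\binom{p-1}{p-\ell}. \tag{A5}$$

Put $\tilde\phi=(-1)^{m-1}\phi/\sqrt{m!}$. Its component with $n_0=n+i$, where $0\le i<m$, has squared norm at most $\omega_i^2\,m/(m-i)$. The monomial containing only $h_0,h_1,h_2$ has sign $(-1)^i$. Its squared norm is this upper bound times
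$$\binom{m-i}{i}\Big/\binom{m-1}{i}\ge1-\frac{i^2}m .$$
The inequality is a union bound for a random $i$-subset of $m-1$ points to avoid $i-1$ given points. Also, $1\le m/(m-i)\le1+i(i+1)/m$.

The component therefore differs from $(-1)^i\omega_i|n_0=n+i,\,n_2=i\rangle$ by at most $C(i+1)^2\omega_iN^{-1/2}$ in norm. For $i\ge m$ the component vanishes and the same bound is immediate. Since $\omega_i$ decays exponentially, for each fixed $p$
$$\Big\|J^p\Big(\tilde\phi-\sum_i(-1)^i\omega_i|n_0=n+i,\,n_2=i\rangle\Big)\Big\|\le C_pN^{-1/2}. \tag{A6}$$

**Multiplication by $G$.** Let $\Theta$ keep the monomials with $n_0\le\sqrt N$. Multiplication by $y_a$ moves a particle from orbital 1 to orbital $a$, with amplitude $\sqrt{(n_a+1)/(a!\,n_1)}$.

In any term of $\Theta G\tilde\phi$, the number $N-n_1$ stays below $3\sqrt N$. Each such amplitude is therefore at most $CN^{-1/4}$. The first $s+1$ amplitudes are also at most $C\sqrt{J/N}$, with $J$ taken in the initial configuration. A monomial of degree $d$ acts injectively on configurations and raises $J$ by at most $d$. Thus, for $d>s$,
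$$\|J^2\Theta G_d\tilde\phi\|\le C^d\,N^{-(s+1)/2}\,N^{-(d-s-1)/4}\,\|J^{s+3}\tilde\phi\| .$$
These bounds sum to $O(N^{-(s+1)/2})$.

On the same range, $G_s$ acts as a nonzero constant times $N^{-s/2}\prod_\alpha c^\dagger_{\nu_\alpha+1}\,(1+O(J/N))$. With Eq. (A6), this gives
$$\Big\|J^2\Big(\frac{(-1)^{m-1}N^{s/2}}{\sqrt{m!}}\,\Theta\Psi_\nu-C_\nu\Omega_\nu\Big)\Big\|\le CN^{-1/2} \tag{A7}$$
for a nonzero constant $C_\nu$.

**The tail.** Each term of Eq. (5) is a product of $s+1$ factors $q_p$ whose indices sum to $L$. By Eq. (A4), the component with $n_0=j$ is dominated coefficientwise by $N^Ch_0^jF_{N-j,L}$. By Eq. (A5), its squared norm is at most
$$N^{2C}(N-j)\,(L-1)!\,\frac{j!}{(j+k)!}\,2^{-j-k}\le N^{C'}m!\,2^{-j}.$$
After division by $m!$, the sum over $j>\sqrt N$ is smaller than any power of $1/N$. We may therefore remove $\Theta$ from Eq. (A7). Normalizing proves (a).

## Appendix B: Estimates for the exact states

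**The interaction.** The operator $W_{ij}$ conserves the total angular momentum $l$ of the pair. It satisfies $0\le W_{ij}\le l/2$ and vanishes for $l\le3$. In particular, it changes $n_0$ by at most one.

Let $\Pi$ project on pair states with a particle in orbital 1, and let $\bar\Pi=1-\Pi$. For $l=a+1\ge4$, the range of $\Pi$ contains only one symmetric state, $|1,a\rangle$. In this state $\langle P^{(0)}\rangle=(a+1)/2^a$ and $\langle\lambda\rangle=(a+1)/2$. Since $W_{ij}=P^{(0)}-1+\lambda/2$, its expectation value is $w_{a-1}$. Hence
$$\sum_{i<j}\Pi W_{ij}\Pi=n_1K,\qquad W':=\sum_{i<j}\bar\Pi W_{ij}\bar\Pi\le\tfrac12(N-n_1)(L-n_1)\le2J^2. \tag{B1}$$

The Cauchy–Schwarz inequality bounds the mixed terms:
$$\Big|\Big\langle\xi\Big|\sum_{i<j}\Pi W_{ij}\bar\Pi\Big|\psi\Big\rangle\Big|\le\langle\xi|n_1K|\xi\rangle^{1/2}\langle\psi|W'|\psi\rangle^{1/2}.$$
Together with Eq. (8), this shows that $W-NK$ is block tridiagonal in $n_0$, with blocks of norm at most $C\sqrt N J^2$. This proves (b). Positivity of $W_{ij}$ also gives
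$$n_1K\le2W+2W'. \tag{B2}$$

**Condensation.** Take a sequence as in (c). We first show that $\langle n_1\rangle/N\to1$. Let $p_\lambda$ be the probability that a given pair has relative angular momentum $\lambda$. Then
$$\sum_{\lambda\ge4}\lambda p_\lambda\le4\langle W_{12}\rangle=O(1/N),\qquad \sum_\lambda\lambda p_\lambda=\frac L{N-1},$$
so $p_2\to1/2$.

The angular momentum per particle is bounded. Along a subsequence, every reduced density matrix therefore converges in trace norm. By the quantum de Finetti theorem [16], the $p$-particle limit is $\int|u\rangle\langle u|^{\otimes p}\,d\mu(u)$, for a single probability measure $\mu$ on normalized orbitals. For $\mu$-almost every $u$, the pair $u\otimes u$ contains only $\lambda=0,2$. In other words, $u(x+y)u(x-y)$ is a polynomial of degree at most two in $y$.

If the entire function $u$ has a zero $z_0$, then $u(z_0+y)u(z_0-y)$ is a nonzero multiple of $y^2$. That zero is thus simple and unique. In either case, $u=(\alpha z+\beta)e^{f}$ with $f$ entire. Now $e^{f(x+y)+f(x-y)}$ is a rational function of $y$ without zeros or poles. It is constant in $y$, so $f$ is linear.

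Consequently $u(z)=e^{\zeta z-|\zeta|^2/2}\,u_0(z-\bar\zeta)$ is a magnetic translate of a normalized orbital $u_0=\alpha' z+\beta'$. Translations preserve $\lambda$, so $u\otimes u$ has $p_2=|\alpha'|^4/2$. As the average is $1/2$, we must have $|\alpha'|=1$ almost surely.

The mean angular momentum of $u$ is then $1+|\zeta|^2$. By Fatou's lemma its $\mu$-average is at most $\lim L/N=1$, so $\zeta=0$. This applies to every convergent subsequence, and hence $\langle n_1\rangle/N\to1$.

**Compactness.** Put $\varepsilon=10^{-3}$. Let $\theta(n_0)$ equal 1 for $J\le\varepsilon N/2$, vanish for $J\ge\varepsilon N$, and be linear in between. For an eigenvector $\psi$ of the sequence, set $\chi=\theta\psi$. Condensation gives $\|\psi-\chi\|\to0$. Below, $\langle X\rangle=\langle\chi|X|\chi\rangle$, and $\psi_j$ is the component of $\psi$ with $n_0=j$.

If $W\psi=E\psi$, the standard localization identity (compare Ref. [13]) gives
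$$\langle W\rangle=E\|\chi\|^2-\tfrac12\sum_{j,j'}\big(\theta(j)-\theta(j')\big)^2\langle\psi_j|W|\psi_{j'}\rangle\le CN .$$
Here we used that only $|j-j'|=1$ contributes and that $\|W\|\le CN^2$. On the support of $\chi$ we have $n_1\ge N/2$ and $J^2\le\varepsilon NJ$. Since $K\ge R/8$, Eqs. (B1) and (B2) imply
$$\langle R\rangle\le64\varepsilon\langle n_0\rangle+C. \tag{B3}$$

Next write $D=c_0^\dagger c_1+\sqrt2c_1^\dagger c_2+D'$. The operator $D'$ acts only within the orbitals $a\ge2$, and Cauchy–Schwarz gives $D'^\dagger D'\le(N-n_1)(L-n_1)\le4J^2$. Translation invariance reads
$$\sqrt2\,c_1^\dagger c_2\psi_j=-c_0^\dagger c_1\psi_{j-1}-D'\psi_j .$$
Take norms and use $(x+y)^2\le\frac54x^2+5y^2$. For $J\le\varepsilon N$ this yields
$$2(1-2\varepsilon)\langle\psi_j|n_2|\psi_j\rangle\le\tfrac54\,j\,\|\psi_{j-1}\|^2+20\varepsilon J\,\|\psi_j\|^2 .$$
Multiply by $\theta(j)^2$ and sum over $j$, using $\theta(j)\le\theta(j-1)$:
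$$2(1-2\varepsilon)\langle n_2\rangle\le\big(\tfrac54+20\varepsilon\big)\langle n_0\rangle+C. \tag{B4}$$

Equations (7) and (B3) give $\langle n_2\rangle\ge(1-64\varepsilon)\langle n_0\rangle-C$. Since
$$2(1-2\varepsilon)(1-64\varepsilon)>\tfrac54+20\varepsilon,$$
Eq. (B4) implies $\langle n_0\rangle\le C$. Each subspace of $\mathcal F_k$ with bounded $n_0$ is finite-dimensional. The vectors $\chi$, and hence the vectors $\psi$, therefore have a norm-convergent subsequence. This proves (c).
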